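\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the linearized relativistic Vlasov-Maxwell system in a uniform magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the relativistic Vlasov-Maxwell system on $\R^3\times\R^3$, with any number of species, linearized around an isotropic decreasing equilibrium in a uniform magnetic field. We prove that the particles absorb all the electromagnetic energy, that smooth localized fields decay algebraically in $L^\infty$, and that every Fourier mode not parallel to the background field relaxes at the sharp rate $t^{-5/2}$. In particular, there are no undamped Bernstein modes.
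\end{abstract}

\maketitle

\section{Introduction}

A collisionless plasma with finitely many species, of charges $q_s\neq0$ and masses $m_s>0$, placed in a magnetic field $b_0e_3$, is governed by the relativistic Vlasov-Maxwell system
\begin{equation}\label{VM}
\left\{\begin{aligned}
&\pa_tF_s+v\cdot\na_xF_s+\frac{q_s}{m_s}\big(E+v\times(b_0e_3+B)\big)\cdot\na_pF_s=0,\qquad (x,p)\in\R^3\times\R^3,\\
&\pa_tE=\na\times B-\sum_sq_s\int vF_s\,dp,\qquad \pa_tB=-\na\times E,\\
&\na\cdot E=\rho_b+\sum_sq_s\int F_s\,dp,\qquad \na\cdot B=0 .
\end{aligned}\right.
\end{equation}
Here $p$ is the momentum per unit mass, $\gamma=\sqrt{1+|p|^2}$, $v=p/\gamma$, and $\rho_b$ is a constant background charge, possibly zero. Any profiles $\mu_s(\gamma)$ for which the total charge density vanishes give a steady state with $E=B=0$. Writing $F_s=\mu_s+f_s/q_s$ and keeping the linear terms, we find
\begin{equation}\label{lin}
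\left\{\begin{aligned}
&\pa_tf_s+L_sf_s=w_s\,v\cdot E,\qquad L_s=v\cdot\na_x+\Omega_s(v\times e_3)\cdot\na_p,\\
&\pa_tE=\na\times B-j,\qquad \pa_tB=-\na\times E,\qquad \na\cdot E=\rho,\qquad\na\cdot B=0,
\end{aligned}\right.
\end{equation}
where
$$\Omega_s=\frac{q_sb_0}{m_s},\qquad w_s=-\frac{q_s^2}{m_s}\mu_s'(\gamma),\qquad (\rho,j)=\sum_s\int(1,v)f_s\,dp .$$
When $w_s>0$, the system \eqref{lin} defines a unitary group for the energy
\begin{equation}\label{energy}
\|(E,B)\|_{L^2}^2+\|f\|_{\mathcal H}^2,\qquad \|f\|^2_{\mathcal H}=\sum_s\iint\frac{|f_s|^2}{w_s}\,dx\,dp .
\end{equation}
The equilibrium is therefore linearly stable, and the question is whether the fields decay.

For $b_0=0$ a great deal is known. Landau damping for the nonlinear Vlasov-Poisson system on the torus is due to Mouhot and Villani \cite{MV}. On the whole space, the linearized field contains weakly damped waves, which were shown to disperse by Han-Kwan, Nguyen and Rousset \cite{HNR1} and by Bedrossian, Masmoudi and Mouhot \cite{BMM}. In a relativistic plasma, a wave whose phase velocity exceeds the speed of light meets no resonant particle and is not damped at all \cite{Young}. Algebraic decay for \eqref{lin} with $b_0=0$ and one species is proved in \cite{HNR2} (see \cite{Smith} for Newtonian particles). In that case there are undamped light waves at every wave number, so the electromagnetic energy does not tend to zero.

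The study of the case $b_0\neq0$ goes back to Bernstein \cite{Ber}. He found that a non-relativistic plasma carries undamped waves across the magnetic field, however weak this field is. This is known as the \emph{Bernstein-Landau paradox} \cite{SS}. It was made rigorous for the periodic, electrostatic, non-relativistic problem by Bedrossian and Wang \cite{BW}, who also proved damping of the modes depending on $x_3$, and by Charles, Despr\'es, Rege and Weder \cite{CDRW}. The dielectric tensor of \eqref{lin} was computed by Trubnikov \cite{Tru} and studied mathematically by Cheverry and Fontaine \cite{CF}. Physicists have long known, from approximate dispersion relations, that the dependence of the cyclotron frequency $\Omega_s/\gamma$ on the energy produces absorption \cite{BCDE,LD}. To our knowledge, however, no decay theorem was available for \eqref{lin} with $b_0\ne0$.

We show that the two obstructions to damping, superluminal waves and Bernstein waves, both disappear when the plasma is relativistic \emph{and} magnetized. For thermal equilibria our results take the following form.

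\begin{thm}\label{thm1}
Let $b_0\neq0$ and $\mu_s=c_se^{-\beta_s\gamma}$ with $c_s,\beta_s>0$. Every finite energy solution of \eqref{lin} satisfies
$$\|(E,B)(t)\|_{L^2}\to0\qquad\text{as }t\to+\infty .$$
Moreover, there is $\alpha>0$ such that, for smooth and compactly supported data,
$$\|(E,B)(t)\|_{L^\infty}\lesssim t^{-\alpha},\qquad t\geq1 .$$
\end{thm}

\begin{rem}
There is no restriction on the densities, the temperatures or the strength of the field. Electrons in a fixed background, electron-ion plasmas and pair plasmas are all included.
\end{rem}

\begin{rem}
The exponent $\alpha$ given by the proof is small and depends on the equilibrium. We do not determine its best value, which is at most $1$ (see Section~\ref{app}).
\end{rem}

The proof relies on the variables $y=(v_3,1/\gamma)$, which fill a half disc. In these variables the resonance condition $\om=k_3v_3+n\Omega_s/\gamma$ of the $n$-th cyclotron harmonic is the equation of a line. The memory kernels become Fourier transforms of functions supported in a disc, and this gives the rate $t^{-5/2}$. Two consecutive high harmonics suffice to absorb every polarization.

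For thermal equilibria this absorption is exponentially weak in two regions: near the light cone at high frequency, and at low frequency, where magnetosonic waves may exist. As in the unmagnetized theory \cite{HNR1,BMM}, decay in such regions has to come from the spreading of the waves in physical space. We also borrow from \cite{HNR1} the description of a low frequency singularity by a symbol homogeneous of degree zero. Here the dispersion relation is a full $3\times3$ matrix with infinitely many threshold singularities, and we do not locate its roots. We prove instead that a Schur complement is monotone in the transverse wave number. An argument of Mourre type \cite{Mourre} then gives decay near the $x_3$ axis, while rotation invariance gives decay away from it.

\section{Statement of the results for general equilibria}

From now on we make the following assumption.

\medskip
\noindent{\bf Assumption (H).} For each $s$ we have $\Omega_s\neq0$, and $w_s$ is a smooth positive function of $\gamma\in[1,\infty)$ which decays faster than any power of $\gamma$, together with all its derivatives.
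\medskip

We write $k=(k_\perp,k_3)$ and $x=(x_\perp,x_3)$. A \emph{mode} is a solution of \eqref{lin} of the form $e^{ik\cdot x}(f(t,p),E(t),B(t))$. We call it \emph{regular} if $f(0)$ is in the Schwartz class and if $f(0)$ and $(p_1\pa_{p_2}-p_2\pa_{p_1})f(0)$ belong to $L^2(dp/w)$.

\begin{thm}\label{thmmode}
Let $k_\perp\neq0$. For every regular mode there is $(E_\infty,B_\infty)\in\C^6$, equal to zero if $k_3\neq0$, such that
$$|(E,B)(t)-(E_\infty,B_\infty)|\lesssim\jb t^{-5/2},\qquad t\geq0,$$
with a constant depending on $k$ and on the data. For every such $k$, there is a regular mode with $(E_\infty,B_\infty)=0$ and $\limsup_{t\to\infty}t^{5/2}|(E,B)(t)|>0$.
\end{thm}

The case $k_3=0$ is the one considered by Bernstein: no oscillation survives. The condition $k_\perp\neq0$ cannot be removed, see Section~\ref{app}.

\begin{thm}\label{thmscat}
For every finite energy solution of \eqref{lin} there is $f_\infty\in\mathcal H$ such that
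$$\|(E,B)(t)\|_{L^2}+\|f(t)-e^{-tL}f_\infty\|_{\mathcal H}\to0\qquad\text{as }t\to+\infty .$$
The map $(f,E,B)|_{t=0}\mapsto f_\infty$ is unitary from the space of finite energy data satisfying the two divergence constraints onto $\mathcal H$.
\end{thm}

\begin{thm}\label{thmdecay}
There are $N\in\mathbb N$ and $\alpha>0$ such that the finite energy solution of \eqref{lin} with data $(f^0,E^0,B^0)$ satisfies
$$\|(E,B)(t)\|_{L^\infty}\lesssim\cN\,t^{-\alpha},\qquad t\geq1,$$
where
$$\cN=\sum_{|l|\leq N}\Big(\big\|\jb x^N\gamma^N\pa_{x,p}^lf^0\big\|_{\mathcal H}+\big\|\jb x^N\pa_x^l(\na\times E^0,\na\times B^0)\big\|_{L^2}\Big).$$
\end{thm}

The perturbation need not be neutral in Theorem~\ref{thmdecay}. Since thermal equilibria satisfy (H), Theorem~\ref{thm1} is contained in Theorems~\ref{thmscat} and~\ref{thmdecay}.

\section{Reduction to a dispersion matrix}

We drop the index $s$. Integrals in $p$ include the sum over species, and $\jb{a,b}=\int\bar ab\,dp$. For a square matrix, $\re Q=(Q+Q^*)/2$ and $\im Q=(Q-Q^*)/2i$, and inequalities are meant in the sense of Hermitian forms. The constants $c,C$ may depend on the $w_s$ and $\Omega_s$. We fix an even function $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$.

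The system is invariant under rotations about $e_3$. It is thus enough to consider modes with
$$k=(\ka,0,k_3)\neq0,\qquad\ka=|k_\perp| .$$
The formulas below also make sense for $\ka<0$. With $p=(p_\perp\cos\theta,p_\perp\sin\theta,p_3)$ and $v_\perp=p_\perp/\gamma$, the operator $L$ acts on such a mode as $iH$, where
$$H=k\cdot v+i\frac\Omega\gamma\pa_\theta$$
is self-adjoint and commutes with functions of $\gamma$. For $\im\om>0$ we write $\widetilde g(\om)=\int_0^\infty e^{i\om t}g(t)\,dt$ and
$$K[a,b](t)=\jb{a,e^{-itH}b},\qquad T[a,b](\om)=\jb{a,(\om-H)^{-1}b}=-i\widetilde K[a,b](\om).$$
These are matrices when $a$ and $b$ are vector valued.

Introduce the Coulomb gauge potentials, $E=-ik\phi-\pa_tA$, $B=ik\times A$, $k\cdot A=0$. With the basis $e'=(k_3,0,-\ka)/|k|$, $e''=(0,1,0)$ of $k^\perp$, set
$$Y=(\phi,A\cdot e',A\cdot e''),\qquad\psi=(1,-v\cdot e',-v\cdot e''),\qquad g=f+w\phi .$$
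Then \eqref{lin} becomes
$$(\pa_t+iH)g=w\,\psi\cdot\pa_tY,\qquad C_kY-I_A\pa_t^2Y=\jb{\psi,g},$$
where $I_A=\diag(0,1,1)$, $C_k=\diag(|k|^2+\varpi,-|k|^2,-|k|^2)$ and $\varpi=\int w\,dp$. For a mode of finite energy $Y$ is bounded, and eliminating $\widetilde g$ gives
\begin{equation}\label{DYS}
D\widetilde Y=S,\qquad D=C_k+\om^2I_A-\Pi,\qquad\Pi=\om T[\psi,w\psi],
\end{equation}
with the source
\begin{equation}\label{source}
S=iT\big[\psi,\,f(0)+w\,v\cdot A(0)\big]+I_A\big(i\om Y(0)-\pa_tY(0)\big).
\end{equation}
We denote the blocks of $D$ by $D_{\phi\phi}$, $D_{\phi A}$, $D_{A\phi}$, $D_{AA}$.

Away from $\om=0$, it is more convenient to use the matrix acting on the electric field,
$$Q=(\om^2-|k|^2)I+k\otimes k-\om X,\qquad X=T[v,wv].$$
Define the matrix $Z$ by $ZY=\om A-k\phi$. Since $H1=k\cdot v$, we have $v\cdot ZY=-\om\,\psi\cdot Y+(\om-H)\phi$. Together with $\int wv\,dp=0$, this gives $Z^TXZ=\om\Pi-\om\varpi\diag(1,0,0)$, and hence
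\begin{equation}\label{DQ}
\om^2D=Z^TQZ .
\end{equation}
Finally, we record two symmetries. Complex conjugation gives $Q(-\bar\om,-k)=\overline{Q(\om,k)}$. The rotation of angle $\pi$ about $e_3$ shows that
\begin{equation}\label{parity}
\ka\mapsto-\ka\ \text{ conjugates $Q$ by $\diag(-1,-1,1)$ and $D$ by $\diag(1,-1,-1)$.}
\end{equation}

\section{Properties of the symbol $D$}

\subsection{Estimates of the kernels}

We start from the classical expansion in cyclotron harmonics. Let $z=\ka p_\perp/\Omega$ and $U=e^{-i\ka p_2/\Omega}=e^{-iz\sin\theta}$. Then $UHU^{-1}=k_3v_3+i(\Omega/\gamma)\pa_\theta$. Set
$$a_n(p_\perp,p_3)=\frac1{2\pi}\int_0^{2\pi}e^{in\theta}Ua\,d\theta,\qquad y=(v_3,1/\gamma)\in\mathbb D=\{|y|<1,\ y_2>0\}.$$
We have $p_\perp^2=(1-|y|^2)/y_2^2$, $p_3=y_1/y_2$ and $dp=\gamma^4dy\,d\theta$. Therefore
\begin{equation}\label{harm}
K[a,b](t)=\sum_{n\in\mathbb Z}\int_{\mathbb D}G_n(y)\,e^{-it(k_3y_1+n\Omega y_2)}dy,\qquad G_n=2\pi\gamma^4\,\overline{a_n}\,b_n .
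\end{equation}
We extend $G_n$ by zero outside $\mathbb D$. We write $K=K_0+K_*$, where $K_0$ is the term $n=0$, and similarly $T=T_0+T_*$ and $X=X_0+X_*$. In terms of Bessel functions, the harmonics of $1$ are $J_n(z)$, and those of $v$ are
\begin{equation}\label{Vn}
V_n=\Big(\frac{v_\perp}2(J_{n-1}+J_{n+1}),\ \frac{iv_\perp}2(J_{n-1}-J_{n+1}),\ v_3J_n\Big)(z).
\end{equation}

\begin{lem}\label{lemK}
Let $a$ be smooth with polynomially bounded derivatives and let $b$ be a Schwartz function. Then $K_0(t)=\int\nu(y_1)e^{-itk_3y_1}dy_1$, where $\nu\in C^\infty(\R)$ is supported in $[-1,1]$. For a fixed Schwartz seminorm $\|\cdot\|$, we have, uniformly in $k_3$,
$$\|\nu\|_{C^2}+\sup_{t\in\R}\,\jb t^{5/2}|K_*(t)|\lesssim_a\jb\ka^C\|b\| .$$
\end{lem}

\begin{proof}
The functions $a_n,b_n$ extend smoothly to $p_\perp\in\R$ with parity $(-1)^n$, and they vanish at $p_\perp=0$ if $n\neq0$. An even smooth function of $p_\perp$ is a smooth function of $p_\perp^2$, with a finite loss of derivatives in the estimates \cite{Whitney}. Hence $\overline{a_n}b_n$ is a smooth, rapidly decaying function of $(p_\perp^2,p_3)$, divisible by $p_\perp^2$ if $n\neq0$. Its seminorms are $O(\jb n^{-2}\jb\ka^C\|b\|)$ up to any fixed order, by integration by parts in $\theta$.

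It follows that $G_n$ is smooth up to the circular boundary of $\mathbb D$ and vanishes to infinite order as $y_2\to0$. Thus $\nu=\int G_0\,dy_2$ is smooth on $(-1,1)$ and flat at $\pm1$, which proves the claims on $K_0$.

For $n\neq0$, the quotient $G_n/(1-|y|^2)$ is smooth on the closed unit disc. Applying an extension operator, we write
$$G_n=(1-|y|^2)_+\,\varphi_n,\qquad\varphi_n\in C_c^\infty(\{|y|<2\}),\qquad\|\varphi_n\|_{C^5}\lesssim n^{-2}\jb\ka^C\|b\| .$$
The Fourier transform of $(1-|y|^2)_+$ is $4\pi J_2(|\xi|)/|\xi|^2=O(\jb\xi^{-5/2})$. By convolution, $|\widehat G_n(\xi)|\lesssim\jb\xi^{-5/2}\|\varphi_n\|_{C^5}$. It remains to take $\xi=t(k_3,n\Omega)$ and to sum over $n$.
\end{proof}

A derivative in $\ka$ falls on $U$ and multiplies $a$ or $b$ by $-ip_2/\Omega$. Moreover, $\pa_{k_3}K_*[a,b]=-itK_*[a,v_3b]$, and $t\jb t^{-5/2}$ is integrable. Consequently, \emph{$T_*$ and all its $\ka$-derivatives are of class $C^1$ in $(\om,k_3,\ka)$ up to $\im\om=0$}.

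On the other hand, $T_0=\int\nu(y_1)(\om-k_3y_1)^{-1}dy_1$ is homogeneous of degree $-1$ in $(\om,k_3)$. It is smooth up to $\im\om=0$ away from $(\om,k_3)=(0,0)$. Altogether, for $l\leq1$ and $j\leq3$,
\begin{equation}\label{Tbound}
|\pa_\om^l\pa_\ka^jT[a,b]|\lesssim_a\jb\ka^C\Big(1+\frac1{(|\om|+|k_3|)^{1+l}}\Big)\|b\| .
\end{equation}
In the rest of this section $\om$ is real, and all symbols are boundary values from $\im\om>0$. For the particular entries of $\Pi$ and $X$ we need a better dependence on $k$.

\begin{lem}\label{lemgrowth}
Uniformly in $\om$, we have $|\Pi|+|\om X|\lesssim\jb k^{5/4}$.
\end{lem}

\begin{proof}
Splitting the integral at $|\om-\tau|=\delta$ and $1/\delta$, with $1/\delta=2+\|g'\|_\infty+\|g\|_1$, we have
\begin{equation}\label{hilb}
\Big|\int\frac{g(\tau)\,d\tau}{\om-\tau\pm i0}\Big|\lesssim1+\|g\|_\infty\log\big(2+\|g'\|_\infty+\|g\|_1\big).
\end{equation}
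We must estimate $\om T[a,wb]$ for $a,b\in\{1,v_1,v_2,v_3\}$. In this case $|G_0|\lesssim1$, and $|G_n|\lesssim\min(1,\jb\ka^2/n^2)$ after one integration by parts in each of $a_n$, $b_n$.

If $|\om|\geq2|k_3|$ then $|\om T_0|\lesssim1$. Otherwise, \eqref{hilb} applied to $\nu$ at the point $\om/k_3$ gives $|\om T_0|\lesssim\log(2+|k|)$. Next,
$$\om T_*=K_*(0)+\int\frac{g(\tau)\,d\tau}{\om-\tau+i0},\qquad g(\tau)=\sum_{n\neq0}\frac\tau{|n\Omega|}\int G_n\Big(y_1,\frac{\tau-k_3y_1}{n\Omega}\Big)dy_1 .$$
Here $|K_*(0)|\lesssim1$ by Parseval's identity. The $n$-th term of $g$ is supported in $|\tau|\leq|k_3|+|n\Omega|$, so $\|g\|_\infty\lesssim\jb k\log(2+|k|)$. The rapid decay of $G_n$ in $n$ gives $\|g\|_1\lesssim\jb k^C$. Finally, the Fourier transform of $g$ is $K_*[a,Hwb]$, so $\|g'\|_\infty\lesssim\jb k^C$ by Lemma~\ref{lemK}. We conclude by \eqref{hilb}.
\end{proof}

\begin{lem}\label{lemcone}
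If $\om$ is large and $|\om-|k||\leq3\om^{1/2}$, then $|\pa_\ka^j\Pi|\lesssim\om^{-j}$ for $j\leq2$.
\end{lem}

\begin{proof}
Split $w\psi=b'+b''$ with $b'=\chi(\gamma\om^{-1/8})w\psi$. Since $1-|v|\geq1/(2\gamma^2)$, on the support of $b'$ we have
$$\om-k\cdot v\geq\frac{|k|}{2\gamma^2}-3\om^{1/2}\gtrsim\frac\om{\gamma^2}.$$
Hence $d=(\om-k\cdot v)^{-1}$ satisfies $|\pa_p^l\pa_\ka^jd|\lesssim\om^{-1-j}\gamma^{C(l,j)}$ there. Each $\ka$-derivative of $\psi$ also gains a factor $\om^{-1}$. With $H'=i(\Omega/\gamma)\pa_\theta$ we have $(\om-H)d=1-H'd$, and therefore
$$w\psi=(\om-H)b^\sharp+r,\qquad b^\sharp=\sum_{l<n}d(H'd)^lb',\qquad r=b''+(H'd)^nb' .$$
In every Schwartz seminorm, $\pa_\ka^jb^\sharp=O(\om^{-1-j})$ and $\pa_\ka^jr=O(\om^{-n})$. Now $\Pi=\om\jb{\psi,b^\sharp}+\om T[\psi,r]$. By \eqref{Tbound}, the last term and its first two $\ka$-derivatives are $O(\om^{C-n})$. We choose $n$ large.
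\end{proof}

\subsection{Absorption}

For $\im\om>0$ we have $\im X_0\leq0$ and $\im X_*\leq0$, and the same holds for each harmonic of each species. Thus each of them gives a nonnegative contribution to $\im Q=-\om\im X$ when $\om>0$. The next result shows that every polarization is absorbed.

\begin{prop}\label{propabs}
On each compact subset of $\{\om>0,\ \ka\geq0,\ k_3\in\R\}$, we have $\im Q\geq c\,\ka^C$ for some $c,C>0$. In particular, $D$ is invertible for all real $\om\neq0$ when $\ka>0$.
\end{prop}

\begin{proof}
We keep only one species. The reflection $x_2\mapsto-x_2$ changes the sign of $\Omega$, so we may assume $\Omega>0$. Fix $n_0\geq1$ such that $n_0\Omega>\om$ on the compact set, and let $n\in\{n_0,n_0+1\}$.

Put $\beta=\ka/\Omega$ and $j_n(z)=J_n(z)/z^n$. This is an entire function with $j_n(0)=1/(2^nn!)$. For $u\in\C^3$, \eqref{Vn} gives
$$V_n\cdot u=\frac{\beta^{n-1}p_\perp^n}\gamma\,\Phi_n,\qquad\Phi_n=d_1j_{n-1}(z)+d_2\,p_3\,j_n(z)+d_3\,p_\perp^2\,j_{n+1}(z),$$
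where $d=\big(\frac12(u_1+iu_2),\,\beta u_3,\,\frac12\beta^2(u_1-iu_2)\big)$. Note that $|d|\gtrsim\ka^2|u|$. Let $\ell_n$ be the intersection of $\mathbb D$ with the line $k_3y_1+n\Omega y_2=\om$. By \eqref{harm} and the Plemelj formula,
$$u^*(\im Q)u\gtrsim\ka^{2n_0}\,\mathfrak q(d),\qquad\mathfrak q(d)=\sum_{n=n_0}^{n_0+1}\int_{\ell_n}w\,\gamma^2p_\perp^{2n}\,|\Phi_n|^2\,dy_1 .$$
The Hermitian form $\mathfrak q$ is continuous in $(\om,k_3,\ka)$, including at $\ka=0$. By compactness, it suffices to show that it is definite at each point.

Assume that $\mathfrak q(d)=0$, so that $\Phi_n=0$ on $\ell_n$. Fix $\epsilon=\pm1$ with $\epsilon k_3\leq0$. The segment $\ell_n$ contains the point $(0,\om/(n\Omega))$. Following it in the direction $\epsilon y_1>0$, along which $y_2$ does not decrease, we reach the unit circle. At this endpoint $p_\perp=0$ and $p_3=\epsilon r_n$, where $r_n>0$ solves
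$$\om\sqrt{1+r_n^2}+|k_3|r_n=n\Omega .$$
There, the condition $\Phi_n=0$ reads $2(n/r_n)d_1+\epsilon d_2=0$. Now $r_n$ is strictly increasing in $n$, so
$$\frac n{r_n}=\frac1\Omega\Big(\om\sqrt{1+r_n^{-2}}+|k_3|\Big)$$
takes different values for $n_0$ and $n_0+1$. Hence $d_1=d_2=0$. Looking at points of $\ell_n$ close to the endpoint, we get $d_3=0$.

The last assertion follows from \eqref{DQ} and, for $\om<0$, from complex conjugation.
\end{proof}

\subsection{The low frequency symbol}

Proposition~\ref{propabs} is not uniform as $(\om,k_3)\to(0,0)$. In this region $\om X_0$ is homogeneous of degree zero in $(\om,k_3)$, while $X_*$ has a Taylor expansion.

Let $\om>0$ and $\xi=k_3/\om$. We have $V_0=(0,\ka W_2,W_3)$, where $W_2=-iv_\perp J_1(z)/\ka$ and $W_3=v_3J_0(z)$ are smooth in $\ka$. Set
$$M_{jl}(\xi,\ka)=\int\frac{w\,\overline{W_j}\,W_l}{1-\xi v_3+i0}\,dp,\qquad j,l\in\{2,3\}.$$
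Then
\begin{equation}\label{Qlow}
Q=\begin{pmatrix}\om^2-k_3^2&0&\ka k_3\\0&\om^2-k_3^2-\ka^2(1+M_{22})&-\ka M_{23}\\ \ka k_3&-\ka M_{32}&\om^2-\ka^2-M_{33}\end{pmatrix}-\om X_* .
\end{equation}

\begin{lem}\label{lemlow}
The following holds for $(\om,k)$ in a bounded set.
\begin{enumerate}
\item[i)] The matrix $M$ is smooth in $(\xi,\ka)$, and is Hermitian positive definite for $|\xi|\leq1$.
\item[ii)] We have $|(X_*)_{31}|\lesssim|\ka k_3|$.
\item[iii)] There are smooth, real, even functions $h,P_1,P_2$ of $\ka$, with $P_1>0$, such that for $|\xi|\leq2$ and $\om\to0$,
$$X_*=\begin{pmatrix}-\om P_1+o(\om)&-ih+o(\om)&O(\om)\\ih+o(\om)&-\om P_2+o(\om)&O(\om)\\O(\om)&O(\om)&O(\om)\end{pmatrix}.$$
The remainders are uniform, and so are their $\ka$-derivatives.
\end{enumerate}
\end{lem}

\begin{proof}
The smoothness of $M$ follows from that of the densities $\nu$ in Lemma~\ref{lemK}. For $|\xi|\leq1$ we have $0<1-\xi v_3<2$. The functions $W_2$ and $W_3$ are nonzero and have opposite parities in $p_3$, so they are linearly independent. This proves i).

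Next, recall that
$$(X_*)_{jl}=\sum_{n\neq0}\int\frac{w\,\overline{V_{n,j}}\,V_{n,l}}{\om-k_3v_3-n\Omega/\gamma+i0}\,dp .$$
The entries $13$ and $31$ vanish for $k_3=0$, by oddness in $p_3$. They vanish for $\ka=0$, because then $V_{n,3}=0$ for $n\neq0$. Since $\pa_\ka\pa_{k_3}X_*$ is locally bounded, ii) follows.

For iii), we use the Taylor formula at $(\om,k_3)=(0,0)$. At this point, $X_*$, $\pa_\om X_*$ and $\pa_{k_3}X_*$ are obtained by replacing the inverse of the denominator by
$$-\frac\gamma{n\Omega},\qquad-\frac{\gamma^2}{(n\Omega)^2},\qquad\frac{v_3\gamma^2}{(n\Omega)^2},$$
respectively. Observe that $V_{-n}=(-1)^n(-V_{n,1},V_{n,2},V_{n,3})$. In $X_*$, the terms $n$ and $-n$ therefore cancel on the diagonal and in the entries $23$ and $32$. Only the entries $12$ and $21$ remain. They are purely imaginary and conjugate, which defines $h$.

In $\pa_\om X_*$ the entries $12$ and $21$ cancel, and the first two diagonal entries are $-P_j$, with
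$$P_j=\sum_{n\neq0}\int\frac{w\,\gamma^2|V_{n,j}|^2}{(n\Omega)^2}\,dp>0 .$$
The upper $2\times2$ block of $\pa_{k_3}X_*$ vanishes by oddness in $p_3$. The evenness in $\ka$ comes from \eqref{parity}.
\end{proof}

\subsection{The inverse of $D$}

In this subsection $\om\geq0$, $\ka>0$ and $k_3\neq0$. We set
$$\Lambda=\jb\om+\jb k+\frac1\ka+\frac1{|k_3|}.$$
We call a function \emph{tame} if its derivatives $\pa_\om^l\pa_\ka^j$, for $l\leq1$ and $j\leq3$, are continuous and $O(\Lambda^C)$. By \eqref{Tbound}, $D$ and $Q$ are tame. If the inverse of a tame matrix is $O(\Lambda^C)$, then this inverse is tame.

The two regions of weak absorption are, for $j=1,2$,
\begin{align*}
\cS_H^j&=\big\{\om\geq R/j,\ \ |\om-|k||\leq j\om^{1/2}\big\},\\
\cS_L^j&=\big\{\om\leq jc_0,\ \ |k_3|\leq(1+j\eta)\om,\ \ \ka\leq jC_0\om\big\}.
\end{align*}

\begin{prop}\label{propinv}
One can choose $R,C_0$ large and $\eta,c_0$ small so that the following holds.
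\begin{enumerate}
\item[i)] Outside $\cS_H^1\cup\cS_L^1$, the matrix $D^{-1}$ is tame.
\item[ii)] On each of $\cS_H^2$ and $\cS_L^2$, either $D^{-1}$ is tame, or
$$D^{-1}=\Theta_0+\Theta_1\m^{-1}\Theta_2,$$
where $\Theta_0,\Theta_1,\Theta_2,\m$ are tame matrices and
\begin{equation}\label{mono}
\im\m>0,\qquad\re\pa_\ka\m\leq-\ka .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
The form associated with a Schur complement is the restriction of the full form to a subspace. A Schur complement of a matrix with positive definite real (or imaginary) part therefore has the same property.

\medskip
\noindent\emph{Step 1: the region $\cS_H^2$.} By Lemma~\ref{lemcone}, $D_{\phi\phi}=|k|^2+O(1)$. Its Schur complement in $D$ is the $2\times2$ matrix
$$\m=\om^2-k_3^2-\ka^2-\Sigma,\qquad\Sigma=\Pi_{AA}+\Pi_{A\phi}D_{\phi\phi}^{-1}\Pi_{\phi A}.$$
The formula for the inverse of a block matrix gives the announced form of $D^{-1}$. Proposition~\ref{propabs} and \eqref{DQ} give $\im\m>0$.

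By Lemma~\ref{lemcone}, $|\pa_\ka\Sigma|+|\pa_\ka^2\Sigma|\lesssim1/\om$, and $\Sigma$ is even in $\ka$ by \eqref{parity}. If $\ka\leq1$, the segment joining $(0,0,k_3)$ to $k$ stays in the region of that lemma. Hence $|\pa_\ka\Sigma|\lesssim\ka/\om$ in all cases, and \eqref{mono} holds if $R$ is large.

\medskip
\noindent\emph{Step 2: the other large frequencies.} Let $|k|\geq R_1\geq2R$. Outside $\cS_H^1$ we have $|\om^2-|k|^2|\gtrsim|k|^{3/2}$. If $R_1$ is large, Lemma~\ref{lemgrowth} shows that the diagonal matrix $C_k+\om^2I_A$ dominates $\Pi$, so $|D^{-1}|\lesssim1$.

If $|k|\leq R_1$, the same lemma gives $Q=\om^2I+O(1)$. By \eqref{DQ}, this proves i) for $\om\geq R_2$, with $R_2$ large.

\medskip
\noindent\emph{Step 3: bounded frequencies outside $\cS_L^1$.} Now $|k|\leq R_1$ and $\om\leq R_2$, so $|Q|\lesssim1$. If $\om\leq c|k_3|^3$, then $D=C_k+O(ck_3^2)$ by \eqref{Tbound}, while $|C_k^{-1}|\leq k_3^{-2}$. This settles the case for $c$ small.

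We may thus assume $\om\geq c|k_3|^3$. Then $1/\om\lesssim\Lambda^3$, and by \eqref{DQ} it is enough to prove
\begin{equation}\label{goal}
|Qu|\gtrsim\Lambda^{-C}\qquad\text{for }|u|=1 .
\end{equation}
Whatever the value of $c_0$, Proposition~\ref{propabs} gives \eqref{goal} when $\max(\om,|k_3|)\geq c_0$.

Assume now that $\om,|k_3|\leq c_0$. By Lemma~\ref{lemlow}, we can fix $\eta\in(0,1/2)$ such that
\begin{equation}\label{eta}
\re M\geq c,\qquad1-\xi^2+P_1\geq c,\qquad\text{for }|\xi|\leq1+2\eta,\ |\ka|\leq R_1 .
\end{equation}
There are two cases.

\smallskip
(a) \emph{$|\xi|\leq1+\eta$ and $\ka\geq C_0\om$.} By \eqref{Qlow}, \eqref{eta} and Lemma~\ref{lemlow}~iii), $\re Q_{11}\gtrsim\om^2$ if $c_0$ is small. The lower $2\times2$ block of $\re Q$ is at most $-\ka^2+C\om^2$, with $C$ independent of $C_0$ and $c_0$. It is thus at most $-\om^2$ if $C_0$ is large. With $u'=(u_1,-u_2,-u_3)$, the off-diagonal blocks do not contribute to the real part of $u'^*(\re Q)u$. Hence $|(\re Q)u|\gtrsim\om^2$.

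Since $0\leq\im Q\lesssim1$, we also have $|(\im Q)u|^2\lesssim u^*(\im Q)u\leq|Qu|$. Therefore $\om^2\lesssim|Qu|+|Qu|^{1/2}$, which gives \eqref{goal}.

\smallskip
(b) \emph{$|\xi|\geq1+\eta$.} The phase velocity $\zeta=\om/k_3$ satisfies $|\zeta|\leq(1+\eta)^{-1}$, and the harmonic $n=0$ is resonant:
$$|Qu|\geq u^*(\im Q)u\geq2\pi^2|\zeta|\int_{(1-\zeta^2)^{-1/2}}^\infty w\,\big|\ka u_2W_2+\zeta u_3J_0(z)\big|^2_{\,v_3=\zeta}\,\gamma^2d\gamma .$$
On this half-line $W_2$ and $J_0(z)$ are linearly independent for every $\ka\in[0,R_1]$. Indeed, $W_2$ is not identically zero, and at the endpoint $W_2=0$ and $J_0=1$. By compactness, the right-hand side is $\gtrsim|\zeta|(\ka^2|u_2|^2+\zeta^2|u_3|^2)$. Thus $|u_2|+|u_3|\lesssim\Lambda^C|Qu|^{1/2}$.

By Lemma~\ref{lemlow}~ii), $|Q_{31}|\geq\ka|k_3|/2$ if $c_0$ is small. The third row of $Q$ then gives $|u_1|\lesssim\Lambda^2(|Qu|+|u_2|+|u_3|)$. This proves \eqref{goal}, and completes the proof of i).

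\medskip
\noindent\emph{Step 4: the region $\cS_L^2$.} Here $1/\om\lesssim\Lambda$, so by \eqref{DQ} we may again work with $Q$. Set $\ka=\om\sigma$ with $|\sigma|\leq2C_0$, and $\widehat Q=\Delta Q\Delta$ with $\Delta=\diag(\om^{-1},\om^{-1},1)$. Since $h$ is even, \eqref{Qlow} and Lemma~\ref{lemlow} give
$$\widehat Q=\begin{pmatrix}1-\xi^2+P_1&ih/\om&0\\-ih/\om&1-\xi^2+P_2-\sigma^2(1+M_{22})&-\sigma M_{23}\\0&-\sigma M_{32}&-M_{33}\end{pmatrix}+o(1).$$
In this formula $h,P_j,M$ are evaluated at $\ka=0$. The remainder tends to zero in $C^2_\sigma$ as $\om\to0$, uniformly in $\xi$.

If $h(0)\neq0$, then $|\det\widehat Q|\gtrsim\om^{-2}$ for $c_0$ small, by \eqref{eta}. In this case $Q^{-1}$ is tame.

If $h(0)=0$, the block of $\widehat Q$ with indices $\{1,3\}$ has a bounded inverse, again by \eqref{eta}. Its Schur complement $\widehat\m$ is a scalar, even in $\sigma$ by \eqref{parity}, and
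$$\re\pa_\sigma^2\widehat\m=-2-2\re\Big(M_{22}-\frac{M_{23}M_{32}}{M_{33}}\Big)+o(1)\leq-1$$
for $c_0$ small. Hence $\re\pa_\sigma\widehat\m\leq-\sigma$ for $\sigma\geq0$. The corresponding Schur complement of $Q$ is $\m=\om^2\widehat\m$. It satisfies $\re\pa_\ka\m\leq-\ka$, and $\im\m>0$ by Proposition~\ref{propabs}. Block inversion ends the proof.
\end{proof}

\begin{rem}
An integration by parts gives $h(0)=b_0^{-1}\sum_sq_s\int\mu_s\,dp$. The second case of Step~4 is thus that of a plasma without background charge, and $\m$ is the symbol of the fast magnetosonic wave.
\end{rem}

\section{Proof of Theorem \ref{thmmode}}

In this section $k$ is fixed, with $\ka>0$, and the constants may depend on it.

\subsection{The decay estimate}

We first check that $D(0)$ is invertible. If $k_3\neq0$, then $D(0)=C_k$. If $k_3=0$, the kernels $K_0$ do not depend on $t$, and
\begin{equation}\label{Dperp}
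D(\om)=C_k-K_0[\psi,w\psi]+\om^2I_A-\om T_*[\psi,w\psi].
\end{equation}
The matrix $K_0[\psi,w\psi]$ is Hermitian and nonnegative, and its $\phi\phi$ entry is $\int wJ_0(z)^2dp\leq\varpi$. So $D(0)$ is Hermitian with $D_{\phi\phi}\geq|k|^2$ and $D_{AA}\leq-|k|^2$, and it is invertible. By Proposition~\ref{propabs}, $D$ is invertible on the whole real line.

Let $\mathcal J=\diag(1,(\om+i)^{-2},(\om+i)^{-2})$. We have $\om T[a,b]=\jb{a,b}+T[a,Hb]$. By Lemma~\ref{lemK}, $K[a,Hb]=O(\jb t^{-5/2})$, because the term $n=0$ decays rapidly if $k_3\neq0$ and vanishes if $k_3=0$. Hence
$$\mathcal JD=D_\infty+\widetilde{\mathcal K},\qquad D_\infty=\diag(|k|^2,1,1),\qquad|\mathcal K(t)|\lesssim\jb t^{-5/2},$$
where $\mathcal K$ is extended by zero to $t<0$. It follows that $(\mathcal JD)^{-1}$ is bounded on $\R$ and that $(\mathcal JD)^{-1}-D_\infty^{-1}\in H^1(\R)$. So $(\mathcal JD)^{-1}$ is the Fourier transform of a measure $\mathcal G=D_\infty^{-1}\delta_0+G(t)\,dt$ with $G\in L^1(\R)$. Differentiating the inverse in $\om$, we get
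\begin{equation}\label{tG}
tG=-\mathcal G*(t\mathcal K)*\mathcal G .
\end{equation}

Let $\cW_a$ be the set of measures $c\,\delta_0+g(t)\,dt$ with $g\in L^1(\R)$ and $|g(t)|\lesssim|t|^{-a}$. It is stable under convolution, and $t\mathcal K\in\cW_a$ for $0\leq a\leq3/2$. We use \eqref{tG} three times. First, $tG$ is bounded, so $\mathcal G\in\cW_1$. Then $tG\in\cW_1$, so $\mathcal G\in\cW_1\cap\cW_2\subset\cW_{3/2}$. Finally $tG\in\cW_{3/2}$, that is, $\mathcal G\in\cW_{5/2}$.

Set $Y_\infty=0$ if $k_3\neq0$, and
\begin{equation}\label{Yinf}
Y_\infty=D(0)^{-1}K_0\big[\psi,\,f(0)+w\,v\cdot A(0)\big]\qquad\text{if }k_3=0 .
\end{equation}
By \eqref{source}, \eqref{Dperp} and Lemma~\ref{lemK}, this choice removes the pole of $S$ at $\om=0$, and
$$\mathcal JD\Big(\widetilde Y-\frac i\om Y_\infty\Big)=\widetilde{\mathfrak s},\qquad|\mathfrak s(t)|\lesssim\jb t^{-5/2}.$$
Letting $\im\om\to0$, we obtain $(Y-Y_\infty)\mathbf 1_{t\geq0}=\mathcal G*\mathfrak s$, and thus $Y-Y_\infty=O(\jb t^{-5/2})$.

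So far we have only used that the mode has finite energy and that $f(0)$ is a Schwartz function. The time derivative of a regular mode has these two properties. Therefore $\pa_tY$ converges at the same rate, and its limit is zero since $Y$ is bounded. The estimate on $E=-ik\phi-\pa_tA$ and $B=ik\times A$ follows.

\subsection{Sharpness}

Choose one species, for which we may assume $\Omega>0$. Let $\om_1=(k_3^2+\Omega^2)^{1/2}$ and $y^*=(k_3,\Omega)/\om_1$. This point of the unit circle corresponds to $p=(0,0,k_3/\Omega)$. Let $f^\sharp$ vanish for the other species, and for this one let
$$Uf^\sharp=(p_1-ip_2)\,\varphi(p_\perp^2,p_3),\qquad\varphi\in C_c^\infty(\R^2),\qquad\varphi(0,k_3/\Omega)=1 .$$
Only the harmonic $n=1$ is present in $K[1,f^\sharp]$. Since $\ka>0$, we have $G_1=(1-|y|^2)_+\varphi_1$ with $\varphi_1$ smooth and $\varphi_1(y^*)\neq0$.

The integral of $G_1$ over the line $y\cdot y^*=\tau$ has the form $(1-\tau^2)_+^{3/2}g(\tau)$. Here $g$ is smooth on $[-1,1]$, vanishes near $-1$, and $g(1)\neq0$. The endpoint expansion of Fourier integrals gives
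$$K[1,f^\sharp](t)=c^\sharp\,t^{-5/2}e^{-i\om_1t}+o(t^{-5/2}),\qquad c^\sharp\neq0 .$$

Consider the regular mode with $f(0)=e^{-it_0H}f^\sharp$ and $A(0)=\pa_tA(0)=0$. For this mode $Y_\infty=0$. The first component of $\mathfrak s(t)$ is $K[1,f^\sharp](t+t_0)$, and $\|Y\|_{L^1}\lesssim\|\mathfrak s\|_{L^1}\to0$ as $t_0\to\infty$. On the other hand, $\mathfrak s=D_\infty Y+\mathcal K*Y$. Splitting the convolution at $t/2$, we find
$$|c^\sharp|\leq\limsup_{t\to\infty}t^{5/2}|\mathfrak s(t)|\lesssim\limsup_{t\to\infty}t^{5/2}|Y(t)|+\|Y\|_{L^1},$$
with a constant independent of $t_0$. For $t_0$ large, the first term on the right must be positive. Since $|Y|\lesssim|(E,B)|$, Theorem~\ref{thmmode} is proved.

\section{Proof of Theorem \ref{thmscat}}

Fix $k$ with $k_\perp\neq0$ and $k_3\neq0$. The data with $f(0)\in C_c^\infty$ are dense among the finite energy data of this mode, because the constraint determines $k\cdot E(0)$ as a continuous function of $f(0)$. For such data, Theorem~\ref{thmmode} shows that $(E,B)(t)\to0$ and that
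$$e^{itH}f(t)=f(0)+\int_0^te^{i\tau H}w\,v\cdot E(\tau)\,d\tau$$
converges in $L^2(dp/w)$. By conservation of energy, both statements extend to all finite energy data, and the map sending the data to the limit is an isometry.

To see that this map is onto, we use Cook's argument. Let $f_\infty\in C_c^\infty$. The triple $(e^{-itH}f_\infty,0,0)$ solves the evolution equations in \eqref{lin} up to the error $K[v,f_\infty](t)$ in Amp\`ere's law. This error is integrable in time by Lemma~\ref{lemK}. The evolution is unitary also without the constraints, so there is an exact solution whose difference with this triple tends to zero in the energy norm. The quantities $ik\cdot E-\rho$ and $k\cdot B$ are conserved and tend to zero, so this solution satisfies the constraints. The range of the isometry is therefore dense, and it is closed.

These facts hold for almost every $k$. Plancherel's theorem and dominated convergence give Theorem~\ref{thmscat}.

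\section{Proof of Theorem \ref{thmdecay}}

\subsection{An averaging lemma}

The monotonicity in \eqref{mono} will be used through the following finite-dimensional form of the method of \cite{Mourre}. No quantitative lower bound on $\im\m$ is required.

\begin{lem}\label{lemavg}
Let $\lambda\geq2$. Let $a(\om,\ka)$ be a scalar function supported in $|\ka|\leq\lambda$, and let $\m(\om,\ka)$ be a square matrix defined near the support of $a$. Assume that, on this support, the derivatives $\pa_\om^l\pa_\ka^j$ of $a$ and $\m$ are continuous and bounded by $\lambda$ for $l\leq1$, $j\leq3$, and that
$$\im\m>0,\qquad\re\pa_\ka\m\leq-1/\lambda .$$
Then $I(\om)=\int a\,\m^{-1}d\ka$ satisfies $\|I\|_{C^{1/3}}\lesssim\lambda^C$.
\end{lem}

\begin{proof}
For $0\leq\epsilon\leq\lambda^{-2}$, set
$$\m_\epsilon=\m-i\epsilon\,\pa_\ka\m-\frac{\epsilon^2}2\pa_\ka^2\m,$$
and define $a_\epsilon$ in the same way. Then $\im\m_\epsilon\geq\epsilon/(2\lambda)$, so $|\m_\epsilon^{-1}|\leq2\lambda/\epsilon$. Let $I_\epsilon=\int a_\epsilon\m_\epsilon^{-1}d\ka$. For each $\om$ we have $I_\epsilon\to I$ as $\epsilon\to0$, since $\m$ is invertible on the compact support of $a(\om,\cdot)$.

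We have $(\pa_\epsilon+i\pa_\ka)\m_\epsilon=-\frac i2\epsilon^2\pa_\ka^3\m$, and the same identity holds for $a_\epsilon$. Hence
$$|\pa_\epsilon I_\epsilon|=\Big|\int(\pa_\epsilon+i\pa_\ka)\big(a_\epsilon\m_\epsilon^{-1}\big)\,d\ka\Big|\lesssim\lambda^C .$$
Thus $|I-I_\epsilon|\lesssim\lambda^C\epsilon$, while $|I_\epsilon|+|\pa_\om I_\epsilon|\lesssim\lambda^C\epsilon^{-2}$. Taking $\epsilon=\lambda^{-2}$ bounds $I$. Taking $\epsilon=|\om-\om'|^{1/3}$, when this is at most $\lambda^{-2}$, bounds $I(\om)-I(\om')$. For larger $|\om-\om'|$, the bound on $I$ suffices.
\end{proof}

\subsection{Estimates far from the axis}

We may assume that the solution is real. Let $u=(E,B)$, and write $k=(\ka\cos\vartheta,\ka\sin\vartheta,k_3)$. The initial fields are determined by their divergence and curl. Hence, for $N$ large,
\begin{equation}\label{data}
|\pa_k^l\widehat u(0,k)|\lesssim\cN\,|k|^{-1-|l|}\jb k^{-5},\qquad|l|\leq3 .
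\end{equation}

The energy of each Fourier mode is conserved. This also applies to the solution obtained by differentiating the action of the rotations about $e_3$, namely
$$\big((\pa_\vartheta+\pa_\theta)\widehat f,\ \ \pa_\vartheta\widehat E-e_3\times\widehat E,\ \ \pa_\vartheta\widehat B-e_3\times\widehat B\big).$$
Using Maxwell's equations for the time derivative, we obtain for all $t$
\begin{equation}\label{apriori}
|\widehat u(t,k)|+|\pa_t\widehat u(t,k)|+|\pa_\vartheta\widehat u(t,k)|\lesssim\cN\,|k|^{-1}\jb k^{-4}.
\end{equation}
The phase $\vartheta\mapsto k\cdot x$ has two nondegenerate critical points. Van der Corput's lemma in $\vartheta$ therefore gives
\begin{equation}\label{far}
|u(t,x)|\lesssim\cN\int(\ka|x_\perp|)^{-1/2}|k|^{-1}\jb k^{-4}dk\lesssim\cN\,|x_\perp|^{-1/2}.
\end{equation}

\subsection{Estimates near the axis}

Let $\lambda\geq2$, and fix $x$ with $|x_\perp|\leq\lambda$. Set
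$$\chi_\lambda(k)=\chi(|k|/\lambda)\big(1-\chi(\lambda\ka)\big)\big(1-\chi(\lambda k_3)\big),\qquad
u_\lambda(t)=\frac{\mathbf 1_{t\geq0}}{(2\pi)^3}\int e^{ik\cdot x}\chi_\lambda(k)\,\widehat u(t,k)\,dk .$$
By \eqref{apriori}, $|u(t,x)-u_\lambda(t)|\lesssim\cN/\lambda$ for $t\geq0$. For $t\geq1$ we also have $|u_\lambda(t)-u_\lambda(t-\tau)|\lesssim\cN|\tau|$ for all $\tau\in\R$. Mollifying in time at scale $1/\lambda$, we deduce that
\begin{equation}\label{repr}
u(t,x)=\frac1{2\pi}\int e^{-i\om t}\chi(\om/\lambda)\,\widetilde{u_\lambda}(\om)\,d\om+O(\cN/\lambda),\qquad t\geq1 .
\end{equation}
Here $\widetilde{u_\lambda}$ is computed from \eqref{DYS} and from
$$\widetilde E=-ik\widetilde\phi+i\om\widetilde A+A(0),\qquad\widetilde B=ik\times\widetilde A .$$
The passage to real $\om$ is justified, because $D$ and $S$ are continuous up to the real axis and $D$ is invertible there, for $k$ in the compact support of $\chi_\lambda$.

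We claim that
\begin{equation}\label{holder}
\|\widetilde{u_\lambda}\|_{C^{1/3}([-2\lambda,2\lambda])}\lesssim\cN\lambda^C .
\end{equation}
Since $u_\lambda$ is real, it suffices to consider $0\leq\om\leq2\lambda$. Then $\Lambda\lesssim\lambda$ on the support of $\chi_\lambda$. We fix $\vartheta$ and $k_3$ and study the integral in $\ka$. By \eqref{source}, \eqref{Tbound}, \eqref{data} and the Sobolev embedding, $S/\cN$ and $A(0)/\cN$ are tame if $N$ is large, uniformly in $\vartheta$. Each $\ka$-derivative of $e^{ik\cdot x}\chi_\lambda$ costs a factor $O(\lambda)$, whatever the value of $x_3$.

Choose tame cutoffs $\chi_H$ and $\chi_L$, equal to $1$ on $\cS_H^1$ and $\cS_L^1$, and supported inside the disjoint sets $\cS_H^2$ and $\cS_L^2$. This is possible since $1/\om\lesssim\Lambda$ on $\cS_L^2$. We write
$$D^{-1}=(1-\chi_H-\chi_L)D^{-1}+\chi_HD^{-1}+\chi_LD^{-1}$$
and apply Proposition~\ref{propinv}. The tame terms contribute $O(\cN\lambda^C)$ in $C^1_\om$. Each of the other terms is a finite sum of entries of integrals $\cN\int a\,\m^{-1}d\ka$. Since $\ka\geq1/\lambda$, \eqref{mono} shows that Lemma~\ref{lemavg} applies to them, with a power of $\lambda$ in place of $\lambda$. Integrating in $\vartheta$ and $k_3$, we get \eqref{holder}.

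For a compactly supported function $g$,
$$\int e^{-i\om t}g(\om)\,d\om=\frac12\int e^{-i\om t}\big(g(\om)-g(\om+\pi/t)\big)\,d\om .$$
Hence \eqref{repr} and \eqref{holder} give $|u(t,x)|\lesssim\cN(\lambda^{-1}+\lambda^{C_1}t^{-1/3})$ for $|x_\perp|\leq\lambda$, with some constant $C_1$. Together with \eqref{far}, this yields
$$\|u(t)\|_{L^\infty}\lesssim\cN\big(\lambda^{-1/2}+\lambda^{C_1}t^{-1/3}\big).$$
We choose $\lambda=2t^{2\alpha}$ with $\alpha=1/(6C_1+3)$, and Theorem~\ref{thmdecay} follows.

\section{Appendix: two obstructions}\label{app}

\noindent\emph{Parallel modes need not be damped.} Let $k=(0,0,k_3)$ with $k_3>0$ and $k_3^2<\int wv_3^2(1-v_3)^{-1}dp$. By the intermediate value theorem, the equation
$$\om=\int\frac{w\,v_3^2}{\om-k_3v_3}\,dp$$
has a root $\om>k_3$. Then $E=e^{-i\om t}e_3$, $B=0$, $f=ie^{-i\om t}wv_3/(\om-k_3v_3)$ is a regular mode which is periodic in time.

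\medskip
\noindent\emph{The exponent $\alpha$ cannot exceed $1$.} Take $E^0=B^0=0$, and $f^0=g(x)b(\gamma)$ for one species and $f^0=0$ for the others. Let $g,b$ be smooth and compactly supported, with $\int g\,dx\neq0$, $\int b\,dp=0$ and $\int b\,p_\perp^2dp\neq0$. For $k_3=0$ and small $\ka>0$,
$$K_0[1,\widehat{f^0}]=\widehat g(k)\int b\,J_0(z)\,dp\neq0,$$
so $Y_\infty\neq0$ in \eqref{Yinf}. By Theorem~\ref{thmmode} and dominated convergence, $\int(E,B)\,dx_3$ converges in $L^2(\R^2)$ to a nonzero limit. By finite speed of propagation, the solution is supported in $|x|\leq t+C$. Therefore $\|(E,B)(t)\|_{L^\infty}\gtrsim1/t$ for large $t$.

\begin{thebibliography}{99}

\bibitem{BMM} J. Bedrossian, N. Masmoudi and C. Mouhot. Linearized wave-damping structure of Vlasov-Poisson in $\R^3$. \emph{SIAM J. Math. Anal.} 54, 2022.

\bibitem{BW} J. Bedrossian and F. Wang. The linearized Vlasov and Vlasov-Fokker-Planck equations in a uniform magnetic field. \emph{J. Stat. Phys.} 178, 2020.

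\bibitem{Ber} I. B. Bernstein. Waves in a plasma in a magnetic field. \emph{Phys. Rev.} 109:10--21, 1958.

\bibitem{BCDE} M. Bornatici, R. Cano, O. De Barbieri and F. Engelmann. Electron cyclotron emission and absorption in fusion plasmas. \emph{Nucl. Fusion} 23, 1983.

\bibitem{CDRW} F. Charles, B. Despr\'es, A. Rege and R. Weder. The magnetized Vlasov-Amp\`ere system and the Bernstein-Landau paradox. \emph{J. Stat. Phys.} 183:23, 2021.

\bibitem{CF} C. Cheverry and A. Fontaine. Dispersion relations in hot magnetized plasmas. \emph{J. Math. Anal. Appl.} 466, 2018.

\bibitem{HNR1} D. Han-Kwan, T. T. Nguyen and F. Rousset. On the linearized Vlasov-Poisson system on the whole space around stable homogeneous equilibria. \emph{Comm. Math. Phys.} 387, 2021.

\bibitem{HNR2} D. Han-Kwan, T. T. Nguyen and F. Rousset. Linear Landau damping for the Vlasov-Maxwell system in $\R^3$. arXiv:2402.11402.

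\bibitem{LD} E. W. Laing and D. A. Diver. Damped Bernstein modes in a weakly relativistic pair plasma. \emph{Phys. Rev. E} 72, 2005.

\bibitem{MV} C. Mouhot and C. Villani. On Landau damping. \emph{Acta Math.} 207:29--201, 2011.

\bibitem{Mourre} E. Mourre. Absence of singular continuous spectrum for certain self-adjoint operators. \emph{Comm. Math. Phys.} 78:391--408, 1981.

\bibitem{Smith} M. Smith. The uniform-in-time electrostatic limit of the linearised Vlasov-Maxwell system: the Poisson equilibrium. arXiv:2609.23908.

\bibitem{SS} A. I. Sukhorukov and P. Stubbe. On the Bernstein-Landau paradox. \emph{Phys. Plasmas} 4:2497, 1997.

\bibitem{Tru} B. A. Trubnikov. Electromagnetic waves in a relativistic plasma in a magnetic field. In \emph{Plasma Physics and the Problem of Controlled Thermonuclear Reactions}, vol.~3. Pergamon, 1959.

\bibitem{Whitney} H. Whitney. Differentiable even functions. \emph{Duke Math. J.} 10:159--160, 1943.

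\bibitem{Young} B. Young. On linear Landau damping for relativistic plasmas via Gevrey regularity. \emph{J. Differential Equations} 259, 2015.

\end{thebibliography}

\end{document}
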